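\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kS}{\mathfrak S}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{High genus Hurwitz numbers:\\ comparing the genus to the number of parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an asymptotic equivalent, and an expansion to all orders, for connected double Hurwitz numbers of degree $n$ and genus $g\ge CN\ln(2+n/N)$, where $N$ is the total number of parts of the two profiles. This range contains that of Louf and Teyssier, and it reaches genus of order $\ln n$ when $N$ is bounded. We also allow arbitrary ramification in place of the simple branch points. The proof combines a cluster expansion with mixing estimates that keep track of connectivity.
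\end{abstract}

\section{Introduction}

The double Hurwitz number $h_g(\mu,\lambda)$ counts connected covers of the sphere of degree $n$ and genus $g$, with profiles $\lambda$ and $\mu$ over two points and simple ramification elsewhere. Throughout the paper we write
\[
N=\ell(\lambda)+\ell(\mu),\qquad k=2g-2+N,\qquad H=N\ln(2+n/N).
\]
Thus $k$ is the number of simple branch points, and $\ln n\le H\le 2n$.

For fixed $n$, the behaviour as $g\to\infty$ is well understood, even with more profiles \cite{DYZ,DHR,Li,ALR}. Less is known when $n$ grows too. There is an exact formula when one profile has a single part \cite{GJV}, and there are estimates for unconnected covers in linear genus \cite{CLW}. Recently Louf and Teyssier \cite{LT} adapted the analysis of the random transposition walk \cite{DS} to prove that
\begin{equation}\label{eq:LT}
h_g(\mu,\lambda)\sim\frac{2\,n!}{z_\mu z_\lambda}\binom n2^k
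\end{equation}
uniformly in $\mu,\lambda$, provided that $\frac{2g}n-\ln n\to\infty$.

We show that, up to a logarithm, the genus only needs to be large compared to the number of parts. The formula then acquires a correction, whose main factor is
\[
\Pi(q)=\frac{\prod_i(1-q^{\lambda_i})\prod_j(1-q^{\mu_j})}{1-q}.
\]

\begin{theorem}\label{thm:double}
There are absolute constants $C_0,C$ with the following property. Let $n\ge C$, let $\mu,\lambda\vdash n$, and assume that $g\ge CH$. Set $q=(1-2/n)^k$ and $c=2k/n$. Then for every integer $E\ge0$,
\begin{equation}\label{eq:main}
h_g(\mu,\lambda)=\frac{2\,n!}{z_\mu z_\lambda}\binom n2^k\,\Pi(q)\,\exp\Big(\sum_{j=1}^E\frac{\Gamma_j}{n^j}+\mathrm{Err}_E\Big),
\end{equation}
where the $\Gamma_j$ are given by the convergent series \eqref{eq:Gamma}, and
\begin{equation}\label{eq:err}
|\mathrm{Err}_E|\le Ne^{-3c/4}\Big(\frac{C_0(N+E)}g\Big)^{E+1}+e^{-g/C_0}.
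\end{equation}
For $E=\lceil\ln g\rceil$ we have $\mathrm{Err}_E=O(1/g)$, so \eqref{eq:main} gives an asymptotic equivalent uniformly in the whole range.
\end{theorem}

The hypothesis holds for all $\mu,\lambda$ once $g\ge2Cn$. It also allows $g/n$ to be arbitrarily small if $N/n$ is small enough.

The other branch points need not be simple. Let $h(\mu,\lambda;\boldsymbol\theta)$ count connected covers with profiles $\lambda,\mu,\theta^1,\dots,\theta^m$, where $\sum_i(n-\ell(\theta^i))=2g-2+N$ for an integer $g$. Let $s_i$ be the total size of the parts of $\theta^i$ that are larger than $1$, and set
\[
a_i=\frac{s_i}n,\qquad c=\sum_ia_i,\qquad q=\prod_i(1-a_i),\qquad \Delta=\max_i\,(n-\ell(\theta^i)).
\]

\begin{theorem}\label{thm:general}
For suitable absolute constants $C_0,C$, assume that $n\ge C$ and
\begin{equation}\label{eq:hyp}
g\ge C\min(H+\Delta,\ N\ln n).
\end{equation}
Then the conclusions of Theorem~\ref{thm:double} hold for $h(\mu,\lambda;\boldsymbol\theta)$, with $\prod_i n!/z_{\theta^i}$ in place of $\binom n2^k$.
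\end{theorem}

There is no condition on $m$. For instance $m=1$ gives bipartite maps with all three degree sequences prescribed. We record two cases where no $\Gamma_j$ is needed.

\begin{corollary}\label{cor}
Let $n\to\infty$.
\begin{enumerate}
\item[(a)] If $g\ge CN\ln n$ and $N=o(\sqrt g)$, then uniformly over all the profiles,
\[
h(\mu,\lambda;\boldsymbol\theta)\sim\frac{2\,n!}{z_\mu z_\lambda}\,\Pi(q)\prod_i\frac{n!}{z_{\theta^i}}.
\]
\item[(b)] Formula \eqref{eq:LT} holds uniformly in $\mu,\lambda$ if $\frac{4g}n-\ln n-\ln\ln n\to\infty$. If this quantity tends to $t\in\mathbb R$ and $\mu=\lambda=(1^n)$, the ratio of the two sides of \eqref{eq:LT} tends to $\exp(-e^{-t-4})$.
\end{enumerate}
\end{corollary}

Part (a) parallels the results of \cite{MZ,Agg} on Weil--Petersson volumes and intersection numbers with few marked points. Part (b) shows that the threshold for \eqref{eq:LT} is about half of the one described as optimal in \cite{LT}. The reason is that the leading terms of the two errors bounded separately there, non-uniformity and disconnection, cancel each other.

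\begin{remark}
We expect the expansion to hold under the sole condition $g\ge CN$. Its coefficients are controlled in that range (Proposition~\ref{prop:long}), but we have not been able to remove the logarithm or the term $\Delta$ from \eqref{eq:hyp}. We prove nothing when $g$ is small compared to $N$.
\end{remark}

Our proof imposes connectivity first and only then separates the representations. Those with a long row or column produce the main term, whose logarithm we expand in clusters. The others contribute $e^{-\Omega(g)}$.

\section{Definitions}

\subsection{Partitions and characters}

Permutations act on the right, and $\#\pi$ is the number of cycles of $\pi$. We write $(n)_j=n(n-1)\cdots(n-j+1)$. For a partition $\kappa$ with $m_l$ parts equal to $l$, we set $z_\kappa=\prod_l l^{m_l}m_l!$, so that $z_\kappa\le|\kappa|^{\ell(\kappa)}$. Equal parts are regarded as distinguishable. We often use
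\begin{equation}\label{eq:ewens}
\frac1{b!}\sum_{\omega\in\kS_b}\vartheta^{\#\omega}=\binom{b+\vartheta-1}{b}.
\end{equation}

The irreducible representation with Young diagram $\nu$ has dimension $d_\nu$, character $\ch^\nu$ and normalized character $\chi^\nu=\ch^\nu/d_\nu$. Let $\nu^*$ be $\nu$ without its first row. Let $\mathsf s_\nu$ and $\mathsf p_l$ be the Schur functions and power sums, with the Hall scalar product. Expanding the Jacobi--Trudi determinant along its first row gives the classical formula (see \cite[I.7]{Mac})
\begin{equation}\label{eq:charpoly}
\ch^\nu(\kappa)=\langle\mathsf s_{\nu^*},F_\kappa\rangle,\qquad F_\kappa=\exp\Big(-\sum_{l\ge1}\frac{\mathsf p_l}l\Big)\prod_i(1+\mathsf p_{\kappa_i}).
\end{equation}
We also use Roichman's bound \cite{Roi}, recalled in \cite[Section 1.2]{FS}: there are constants $q_0<1$ and $b_0>0$ such that, for every large enough diagram $\nu$ and every $\omega\in\kS_{|\nu|}$,
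\begin{equation}\label{eq:roichman}
|\chi^\nu(\omega)|\le\max\big(q_0,\ \nu_1/|\nu|,\ \nu'_1/|\nu|\big)^{b_0|\supp\omega|}.
\end{equation}

\subsection{Hurwitz numbers}

We define $h(\mu,\lambda;\boldsymbol\theta)$ as the number of tuples $(\sigma,\sigma_1,\dots,\sigma_m,\phi)$ in $\kS_n$, of cycle types $\lambda,\theta^1,\dots,\theta^m,\mu$, that have product $1$ and generate a transitive group. When the $\sigma_i$ are $k$ transpositions, this is $h_g(\mu,\lambda)$. We put $s=\sum_is_i=cn$. Note that $s\ge2g$ and $s_i\le2\Delta$.

\begin{remark}\label{rem:convention}
In \cite{LT} the transpositions alone are required to act transitively. The resulting number $h^*_g(\mu,\lambda)$ equals ours if $\mu=(1^n)$, but it vanishes for $k<n-1$. We use the convention that corresponds to connected covers, and we prove Corollary~\ref{cor}(b) for both.
\end{remark}

\subsection{Partitioned permutations}

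A \emph{partitioned permutation} \cite{CMSS} is a pair $X=(\cP,\pi)$, where $\cP$ is a set partition of $[n]$ and $\pi\in\kS_n$ preserves each block. We multiply them by $(\cP,\pi)(\cP',\pi')=(\cP\vee\cP',\pi\pi')$. We write $[\pi]$ for $\pi$ with its partition into cycles. Set
\[
\ex(X)=\#\pi-\#\cP,\qquad \Phi(X)=n!\,\mathbf 1[\pi=1,\ \#\cP=1].
\]
Products and functions such as $\Phi$ are extended linearly to signed measures.

From now on $\sigma,\sigma_1,\dots,\sigma_m,\phi$ are independent and uniform in their conjugacy classes, and $\mathbf X=[\sigma][\sigma_1]\cdots[\sigma_m][\phi]$. Then
\[
h(\mu,\lambda;\boldsymbol\theta)=\rho\cdot\frac{2\,n!}{z_\mu z_\lambda}\prod_i\frac{n!}{z_{\theta^i}},\qquad\text{where }\rho=\tfrac12\bE\,\Phi(\mathbf X).
\]

\section{Strategy of proof}

M\"obius inversion over the partitions $\cQ$ coarser than $\cP$, followed by Fourier inversion in each block, gives
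\begin{equation}\label{eq:mobius}
\Phi(X)=\sum_{\cQ\ge\cP}(-1)^{\#\cQ-1}(\#\cQ-1)!\;n!\prod_{B\in\cQ}\frac1{|B|!}\sum_{\nu\vdash|B|}d_\nu\ch^\nu(\pi|_B).
\end{equation}
Let $0<\delta\le1/10$, and let $r_0$ be an integer in $[\delta n/2,\delta n]$. A diagram with at most $n$ boxes is \emph{long} if it has a row or a column of length at least $n-r_0$, and \emph{short} otherwise. Let $\Psi(X)$ be the part of \eqref{eq:mobius} in which all diagrams are short.

In any other term exactly one block, say $A^c$, carries a long diagram. Let $\#A$ be the number of blocks of $\cP$ inside $A$. The sum of $(-1)^{\#\cQ'}(\#\cQ')!$ over the partitions $\cQ'$ of these blocks is $(-1)^{\#A}$. Conjugating a diagram multiplies its character by the sign. Hence $\Phi=\Psi+(1+\sgn\pi)\sum_{r=0}^{r_0}\Phi_r$, with
\begin{equation}\label{eq:Phir}
\Phi_r(X)=\sum_A(-1)^{\#A}(n)_{|A|}\sum_{\substack{\nu\vdash n-|A|\\ \nu_1=n-r}}d_\nu\ch^\nu(\pi|_{A^c}).
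\end{equation}
Here $A$ ranges over the unions of blocks on which $\pi$ is the identity. The permutation in $\mathbf X$ is even, so
\begin{equation}\label{eq:split}
\rho=\sum_{r=0}^{r_0}R_r+\tfrac12\bE\,\Psi(\mathbf X),\qquad R_r=\bE\,\Phi_r(\mathbf X).
\end{equation}
The two terms are handled by the following propositions.

\begin{proposition}\label{prop:short}
For each $\delta$ there are $C,\gamma_0>0$ such that $n\ge C$ and \eqref{eq:hyp} imply $|\bE\,\Psi(\mathbf X)|\le e^{-\gamma_0s}$.
\end{proposition}

\begin{proposition}\label{prop:long}
For a small enough absolute constant $\delta$, the rational functions $G_r(z)=\sum_{j\ge0}G_{r,j}z^j$ defined in \eqref{eq:Gr} have the following properties.
\begin{enumerate}
\item[(a)] We have $\sum_{r\ge1}G_r(0)t^r=\ln\Pi(qt)$. For $r\le\delta n$, the number $R_r$ is the coefficient of $t^r$ in $\exp\big(\sum_{1\le r'\le r}G_{r'}(1/n)t^{r'}\big)$.
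\item[(b)] Assume $s\ge16N/\delta$. Let $\bar r$ be a positive multiple of $\ell_0=\lceil1/c\rceil$, and set $b=c\bar r$ and $\zeta_b=(b+16N)/(\delta s)$. With sums over $\bar r-\ell_0<r\le\bar r$,
\begin{align}
\sum_r|G_{r,j}|n^{-j}&\le50Ne^{-7b/8}\zeta_b^{\,j}&&(j\ge1),\label{eq:coef}\\
\sum_r\Big|G_r(1/n)-\sum_{j=0}^EG_{r,j}n^{-j}\Big|&\le50(E+2)Ne^{-7b/8}\zeta_b^{E+1}&&(\bar r\le\delta n).\label{eq:rem}
\end{align}
\end{enumerate}
\end{proposition}

The coefficients in our theorems are
\begin{equation}\label{eq:Gamma}
\Gamma_j=\sum_{r\ge1}G_{r,j}.
\end{equation}
Both propositions rest on the upper bounds of Section~\ref{s:apriori}. They are proved in Sections~\ref{s:short} and~\ref{s:long}.

\section{Upper bounds for connected factorizations}\label{s:apriori}

In this section $n\ge1$ and the classes of the $\sigma_i$ are arbitrary. To sample $\sigma_i$, draw distinct uniform points $y_1,\dots,y_{s_i}$ one at a time, and cut the list into intervals with the required cycle lengths. Each draw is a \emph{step}. The step is a \emph{link} if $y_j$ does not start an interval. Then $[\sigma_i]$ is the product of the $[(y_{j-1}\,y_j)]$ over the links. Sampling $\sigma_1,\dots,\sigma_m$ in turn takes $s$ steps.

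We call \emph{penalties} adapted random variables $Z_1,\dots,Z_s\in[0,2]$ such that the conditional mean of $Z_t$, given the steps before $t$, is at most a constant $b_t\ge1/2$.

\begin{lemma}\label{lem:mart}
For $J\ge1$, $0<\eta\le1$, any $X=(\cP,\pi)$ and any penalties,
\[
\bE\Big[J^{\ex(X[\sigma_1]\cdots[\sigma_m])}\prod_tZ_t\Big]\le5^{\#\pi}J^{\ex(X)}\,e^{4J/\eta+26\sqrt\eta\,s}\prod_tb_t.
\]
\end{lemma}

\begin{proof}
Let $w(l)=1+4J(1+lJ/(\eta n))^{-2}$, and define
\[
W(X)=\prod_{\text{cycles }O\text{ of }\pi}w(|O|)\prod_{B\in\cP}\frac4{w(|B|)}.
\]
The function $w$ is decreasing, $w(l/2)\le4w(l)$, and $4Je^{-2lJ/(\eta n)}\le w(l)\le5J$. Cancelling one cycle against each block for the lower bound, we get
\begin{equation}\label{eq:W}
e^{-2J/\eta}J^{\ex(X)}\le W(X)\le5^{\#\pi}e^{2J/\eta}J^{\ex(X)}.
\end{equation}
Moreover $w(l)w(l')/w(l+l')$ lies between $w(\min(l,l'))$ and $4w(\min(l,l'))$. So $W$ does not increase when a transposition joins two cycles, whether or not it also joins two blocks.

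If a transposition cuts a cycle of length $l$ into lengths $j\le l-j$, then $W$ is multiplied by $w(j)w(l-j)/w(l)\le1+5(w(j)-1)$. Since $\sum_{j\ge1}(w(j)-1)\le4\eta n$, for each point $x$ we have
\[
\sum_{y\ne x}\Big(\frac{W(X[(x\,y)])}{W(X)}-1\Big)_+\le40\eta n.
\]
The $j$-th step of $\sigma_i$ therefore multiplies the mean of $W\prod Z_t$ by at most $b_t\big(1+\frac{160\eta n}{n-j+1}\big)$. We conclude using \eqref{eq:W}, $\ln(1+x)\le\sqrt x$, and $\sum_{j\le s_i}(n-j+1)^{-1/2}\le2s_i/\sqrt n$.
\end{proof}

A \emph{boundary measure} of parameter $\vartheta\in[1,22]$ is a measure on partitioned permutations built as follows. Split $[n]$ uniformly into labelled blocks of prescribed sizes: at most $N$ \emph{cyclic} blocks and at most two \emph{free} blocks. A cyclic block receives a uniform cyclic permutation. A free block $B$ receives each $\omega\in\kS_B$ with mass $\vartheta^{\#\omega}/|B|!$. The laws of $[\sigma]$ and $[\phi]$ are examples. We write $\Lambda$ for any quantity of the form $\exp(O_\eta(H)+O(\sqrt\eta\,s))$, where the second implied constant is absolute.

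\begin{lemma}\label{lem:boundary}
Let $\xi,\xi'$ be boundary measures of parameter $\vartheta$, and let $\omega\in\kS_n$. Then
\begin{align}
\bE\Big[\Phi(\xi[\sigma_1]\cdots[\sigma_m]\xi')\prod_tZ_t\Big]&\le\Lambda\prod_tb_t,\label{eq:two}\\
\bE\,\Phi([\omega][\sigma_1]\cdots[\sigma_m]\xi')&\le\Lambda\,(10\vartheta)^{\#\omega}.\label{eq:one}
\end{align}
In \eqref{eq:two} the penalties may depend on the labelled blocks of $\xi$. Both bounds also hold with the product read from right to left.
\end{lemma}

\begin{proof}
Let $X=(\cP,\pi)$. Then $\Phi(X\xi')$ is a sum over the ways to match the cyclic blocks with distinct cycles of $\pi$ of the same sizes, and to fill the free blocks with the remaining cycles, so that the result is connected. A matched cycle has weight its length, and any other cycle has weight $\vartheta$.

If $\#\cP\ge2$, connectivity forces an unmatched cycle in every block of $\cP$. So there are at most $\min(N,\ex(X)+1)$ matched cycles. With $J=2\vartheta N$ this gives
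\[
\Phi(X\xi')\le n^{\min(N,\ex(X)+1)}(2\vartheta)^{\#\pi}\le ne^H(2\vartheta)^{\#\cP}J^{\ex(X)}.
\]
The number of blocks never increases along a product, so Lemma~\ref{lem:mart} gives \eqref{eq:one}. It also gives \eqref{eq:two}, because the integral of $5^{\#\pi}J^{\ex}$ against $\xi$ is $e^{O(H)}$ by \eqref{eq:ewens}. For the last assertion, invert all permutations.
\end{proof}

\section{Contribution of the short diagrams}\label{s:short}

Put $\varepsilon=\delta/16$ and assume that $n$ is large. A set is \emph{giant} if it has at least $(1-\varepsilon)n$ points. We will use two facts.
\begin{enumerate}
\item[(F1)] By \eqref{eq:roichman} there is $\gamma_1>0$ such that $|\chi^\nu(\omega)|\le e^{-\gamma_1|\supp\omega|}$ for every short $\nu$ with $|\nu|\ge(1-4\varepsilon)n$.
\item[(F2)] A partition with no giant block has a union of blocks $A$ with $\varepsilon n\le|A|\le(1-\varepsilon)n$. The first $\min(s_i,\lfloor\varepsilon n/2\rfloor)$ steps of $\sigma_i$ include at least $\varepsilon s_i/12$ links. For a fixed such $A$, each of these links joins $A$ to $A^c$ with conditional probability at least $\varepsilon/2$.
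\end{enumerate}
Fix $0<\gamma\le\varepsilon^2/24$ such that $e^{-12\gamma}\ge(1+e^{-\gamma_1})/2$.

\subsection{Proof of Proposition~\ref{prop:short} when $g\ge CN\ln n$}

Take expectations in the definition of $\Psi$, and order the $j$ blocks of $\cQ$. This gives
\[
\bE\,\Psi(\mathbf X)=\sum_{j\ge1}\frac{(-1)^{j-1}}j\sum_{(\lambda^B,\mu^B)}\ \sum_{(\nu^B)\text{ short}}\ \prod_B\ch^{\nu^B}(\lambda^B)\ch^{\nu^B}(\mu^B)\prod_{i=1}^m\bE\Big[\mathbf 1_{\sigma_i\in\kS_\cQ}\prod_B\chi^{\nu^B}(\sigma_i|_B)\Big].
\]
The second sum is over the distributions of the $N$ parts into $j$ classes with $|\lambda^B|=|\mu^B|>0$. Here $\cQ$ is any partition with these block sizes, and $\kS_\cQ=\prod_B\kS_B$.

The $i$-th expectation has modulus at most $e^{-\gamma s_i}$. If $\cQ$ has no giant block, this follows from (F2). If it has a giant block $B$, then (F1) and Maclaurin's inequality give the bound $\bE\,e^{-\gamma_1|B\cap\supp\sigma_i|}\le((1+e^{-\gamma_1})/2)^{s_i}$.

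By Cauchy--Schwarz, $\sum_\nu|\ch^\nu(\lambda^B)\ch^\nu(\mu^B)|\le\sqrt{z_{\lambda^B}z_{\mu^B}}$. Hence $|\bE\,\Psi(\mathbf X)|\le N^{N+1}n^{N/2}e^{-\gamma s}$, which is at most $e^{-\gamma s/2}$ for large $C$.\qed

\subsection{Projection and contraction}

The factor $n^{O(N)}$ above is too large when $N$ is of order $n$. To avoid it we need two lemmas. The \emph{short part} of a class function is its projection on the characters of short diagrams.

\begin{lemma}\label{lem:proj}
\begin{enumerate}
\item[(a)] There is a signed measure $\xi^\flat$ such that $\bE\,\Psi([\sigma]X)=\Phi(\xi^\flat X)$ for all $X$. It is a sum of at most $2^N$ terms, each bounded in modulus by $e^{O(H)}$ times a boundary measure of parameter $2$ with at most one free block.
\item[(b)] Let $b\le n$, and let $f$ be a class function on $\kS_b$ with $|f(\omega)|\le20^{\#\omega}$. Then its short part is bounded by $n^{O(1)}22^{\#\omega}$.
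\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa,\kappa'\vdash b\le n$ and $M\ge n/2$. The adjoint of multiplication by $\exp(-\sum_lx_l\mathsf p_l/l)$ is the substitution $\mathsf p_l\mapsto\mathsf p_l-x_l$. Pairing $F_\kappa$ with $F_{\kappa'}$ degree by degree, \eqref{eq:charpoly} gives
\begin{equation}\label{eq:wick}
\sum_{\nu\vdash b,\ \nu_1=M}\ch^\nu(\kappa)\ch^\nu(\kappa')=[t^{b-M}]\,\frac1{1-t}\sum\ \prod_{\text{matched pairs}}l\,t^l\prod_{\text{unmatched parts}}(1-t^l).
\end{equation}
The sum is over partial matchings of parts of $\kappa$ with equal parts of $\kappa'$, and $l$ denotes the size of a part.

(a) Let $X=(\cP,\pi)$. In $\Phi_r([\sigma]X)$, the set $A$ is a union of blocks of $\cP$ on which $\sigma=\pi^{-1}$. The probability of this equality, multiplied by $(n)_{|A|}$, is the sum of $\prod l$ over the matchings of all cycles of $\pi|_A$ with parts of $\lambda$. Apply \eqref{eq:wick} on $A^c$. The alternating sum over $A$ cancels every matching in which some block is completely matched. So $\bE\,\Phi_r([\sigma]X)$ is the coefficient of $t^r$ in the series of \eqref{eq:wick} for $\lambda$ and $\pi$, restricted to matchings that leave an unmatched cycle in each block.

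Fix the set of matched parts of $\lambda$. Let them be cyclic blocks, and let the remaining points form one free block. By the description of $\Phi(X\xi')$ in the proof of Lemma~\ref{lem:boundary}, these matchings contribute $\Phi(\xi X)$ for a signed measure $\xi$ bounded by $2^N$ times a boundary measure of parameter $2$. Multiply $\xi$ by $1+\sgn(\sigma)\sgn(\cdot)$, sum over $r$ and over the set of matched parts, and subtract from the law of $[\sigma]$. This gives $\xi^\flat$.

(b) The component of $f$ with $\nu_1=M$, evaluated at the type $\kappa'$, is the sum over $\kappa$ of $f(\kappa)/z_\kappa$ times \eqref{eq:wick}. Sum first over the set $T$ of matched parts of $\kappa'$, then over the partition $\kappa''$ formed by the unmatched parts of $\kappa$. The component is at most
\[
\sum_T20^{|T|}2^{\ell(\kappa')-|T|}\sum_{|\kappa''|\le b}\frac{40^{\ell(\kappa'')}}{z_{\kappa''}}\le n^{O(1)}22^{\ell(\kappa')},
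\]
by \eqref{eq:ewens}. Long columns are treated by twisting with the sign.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $|S|\le2\varepsilon n$. Condition $\sigma_i$ on its restriction to $S$, and suppose that it moves $u_i$ points of $S$. Write $\sigma_i=\omega\sigma_i^0$, where $\sigma_i^0$ is a fixed possible value and $\omega\in\kS_{S^c}$. Then $\bE\,\omega$ has norm at most $e^{-\gamma(s_i-10u_i)}$ in every short representation of $\kS_{S^c}$.
\end{lemma}

\begin{proof}
If $u_i=0$, then $\sigma_i$ is uniform in a class of $\kS_{S^c}$ and (F1) applies. So assume $u_i\ge1$ and $s_i>10u_i$. The law of $\sigma_i$ is invariant under conjugation by $\kS_{L'}$, where $L'=(S\cup S\sigma_i)^c$. At least $s_i-4u_i$ of its non-loop arcs lie inside $L'$, and each meets at most two others. So there are $2j$ disjoint such arcs, with $j=\lfloor(s_i-4u_i)/6\rfloor\ge(s_i-10u_i)/6$. Choose a list of $j$ pairs of disjoint arcs uniformly.

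For a pair $y\to x$, $y'\to x'$, conjugation by $(x\,x')$ sends $\sigma_i$ to $(x\,x')(y\,y')\sigma_i$. This operation is a measure-preserving involution on the couples ($\sigma_i$, list), and it does not change the orthogonal projector
\[
P=\prod_{\text{pairs}}\tfrac12\big(1+(x\,x')(y\,y')\big).
\]
Hence $\bE\,\omega=\bE[P\omega]$, and Cauchy--Schwarz gives $\|\bE\,\omega\|^2\le\|\bE P\|$. The element $\bE P$ is central in $\mathbb C\kS_{L'}$, and a short representation restricts to short ones. By (F1), $\|\bE P\|\le((1+e^{-4\gamma_1})/2)^j\le e^{-12\gamma j}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:short} when $g\ge C(H+\Delta)$}

We use a few of the $\sigma_i$ to merge most cycles of $\sigma$, and of $\phi$, into giant blocks. The other $\sigma_i$ provide the contraction.

Let $\beta=\gamma/100$. For large $C$ every $s_i$ is at most $\beta^2s$. So we can cut $[m]$ into consecutive intervals $I_1,I_2,I_3$ whose total supports satisfy $s(I_1)\in[\beta s,2\beta s]$ and $s(I_3)\in[\beta^2s,2\beta^2s]$. Let $Y_j=\prod_{i\in I_j}[\sigma_i]$. By Lemma~\ref{lem:proj}(a), we must bound $\bE\,\Phi(\xi^\flat Y_1\cdot Y_2\cdot Y_3[\phi])$.

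\paragraph{First step: the right factor.}
Suppose that $Y_3[\phi]$ has no giant block. Then one of at most $2^N$ unions $A$ of cycles of $\phi$, with size as in (F2), is crossed by no link of $Y_3$. Apply \eqref{eq:two} from right to left, taking as penalties the indicators that the links of (F2) do not cross. This event contributes at most $\Lambda e^{-\gamma\beta^2s}$.

Now let $K'$ be a giant set. Condition on its invariance under $\phi$ and the $\sigma_i$, $i\in I_3$, and on their restrictions outside $K'$. Their restrictions to $K'$ are then independent and uniform in classes of $\kS_{K'}$. Let $f_3(\omega)$ be the conditional probability that $K'$ is a block of $Y_3[\phi]$ carrying the permutation $\omega$. This is a class function, and \eqref{eq:one} on the ground set $K'$ gives $f_3(\omega)\le\Lambda20^{\#\omega}/|K'|!$.

We may replace $f_3$ by its short part. Indeed $K'$ lies within one block of every $\cQ$ that occurs in $\Psi$, and short representations restrict to short ones, so $\Psi$ annihilates the long part. After this replacement, Lemma~\ref{lem:proj}(b) gives
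\[
|f_3(\omega)|\le\Lambda\bar f_3(\omega),\qquad \bar f_3(\omega)=22^{\#\omega}/|K'|!.
\]
Let $\xi'$ be the boundary measure in which the cycles of $\phi$ forming $K'$ are fused into a free block of parameter $22$. There are at most $2^N$ choices of $\xi'$. The permutation in $Y_3$ is a product of at most $s(I_3)$ transpositions. So, under the same conditioning, $\bar f_3$ is at most $22^{s(I_3)}$ times the mass function of $Y_3\xi'$ on $K'$.

\paragraph{Second step: the left factor.}
From now on we treat the terms of $\xi^\flat$ separately. By the last comparison, \eqref{eq:two} and (F2), the event that $\xi^\flat Y_1$ has no giant block contributes at most $\Lambda22^{2\beta^2s}e^{-\gamma\beta s}$.

For a giant block $K$, we condition as before. By \eqref{eq:one} the permutation of $K$ has a signed mass function $f_1$ with $|f_1(\omega)|\le\Lambda\bar f_1(\omega)$, where $\bar f_1(\omega)=22^{\#\omega}/|K|!$. In turn $\bar f_1$ is at most $22^{s(I_1)}$ times the mass function of $\xi Y_1$ on $K$, where $\xi$ is a boundary measure having $K$ as a free block.

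\paragraph{Third step: the middle factor.}
Let $\pi_2$ be the permutation in $Y_2$. Set $L=\{x\in K:x\pi_2\in K'\}$ and $S=L^c$, so that $|S|\le2\varepsilon n$. Condition further on $S$ and on the trajectories of its points under the successive $\sigma_i$, $i\in I_2$.

This decides whether the whole product is connected, since a subset of $K^c$ is invariant under these $\sigma_i$ if and only if its trajectories stay in it. The $\sigma_i$ remain independent, and each is conditioned as in Lemma~\ref{lem:contract} on the current image of $S$. Write $\pi_2=\omega\pi_2^0$, with $\pi_2^0$ fixed and $\omega\in\kS_L$. By that lemma, the law $f_2$ of $\omega$ has norm at most
\[
\mathcal N=\exp\Big(-\gamma\sum_{i\in I_2}(s_i-10u_i)\Big)
\]
in every short representation.

Split $\kS_K$ into cosets of $\kS_L$, and $\kS_{K'}$ into cosets of $\kS_{L\pi_2^0}$. Each pair of cosets contributes to the mass of the identity either nothing, or one value of a convolution $\tilde f_1*f_2*\tilde f_3$ on $\kS_L$. Here $\tilde f_1,\tilde f_3$ are the restrictions of $f_1,f_3$ to the cosets. Since $\tilde f_3$ involves only short representations, this value is at most $\mathcal N\|\tilde f_1\|_2\|\tilde f_3\|_2$.

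On a coset, the number of cycles is a constant plus the number of cycles of the first-return permutation on $L$. So, by \eqref{eq:ewens}, the quadratic mean of $\bar f_1$ or $\bar f_3$ on a coset is at most $n^{O(1)}$ times its minimum. The contribution of the pair is therefore at most $\Lambda\mathcal N$ times what it would be with $\bar f_1,\bar f_3$ in place of $f_1,f_3$. Undoing all the conditionings, the terms with two giant blocks contribute at most
\begin{equation}\label{eq:last}
\Lambda\,22^{4\beta s}\max_{\xi,\xi'}\bE\big[\mathcal N\,\Phi(\xi Y_1Y_2Y_3\xi')\big].
\end{equation}

\paragraph{Fourth step: conclusion.}
We have $u_i\le u_i'+u_i''$, where $u_i'$ counts only the trajectories that start in $K^c$, and $u_i''$ those that end in $K'^c$. Thus $\mathcal N\le\mathcal N'+\mathcal N''$, where $\mathcal N'=\exp(-\gamma\sum_{i\in I_2}(s_i-20u_i'))$ and $\mathcal N''$ is defined likewise.

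If $s_i\ge n/2$, then $20u_i'\le s_i/2$, and we give each step of $\sigma_i$ the constant penalty $e^{-\gamma/2}$. Otherwise we give the step $y$ the penalty $e^{19\gamma}$ if $y$ is in the current image of $K^c$, and $e^{-\gamma}$ if not. The first case has conditional probability at most $2\varepsilon$, so the mean penalty is at most $e^{-\gamma/2}$. Apply \eqref{eq:two}, from left to right for $\mathcal N'$ and from right to left for $\mathcal N''$. This bounds \eqref{eq:last} by $\Lambda22^{4\beta s}e^{-\gamma s/4}$.

All three contributions are at most $\Lambda e^{-\gamma\beta^2s}$. We finish by taking $\eta$ small and then $C$ large.\qed

\section{Expansion of the long diagrams}\label{s:long}

In this section $C_1,C_2,\dots$ are absolute constants.

\subsection{A combinatorial formula for $R_r$}

Let $\cG$ be a disjoint union of directed cycles and paths. Let $\inj(\cG,\kappa)$ be its number of embeddings in the graph of a permutation of type $\kappa$. If $\cG$ has $w$ vertices, all in $[n]$, then
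\begin{equation}\label{eq:inj}
\bP(\sigma_i\supset\cG)=\inj(\cG,\theta^i)/(n)_w.
\end{equation}

A \emph{marked permutation} $(\alpha,D)$ is a permutation $\alpha$ of a finite set $V$ together with a set $D$ of its cycles. Take a disjoint copy $x\mapsto x'$ of $V$. For $T\subset V$, let $\cG(\alpha,T)$ have arcs $x\to x\alpha$ for $x\notin T$, and $x'\to x\alpha$ for $x\in T$. For $1\le i\le m$ define
\[
t_i(\alpha,D)=\sum_T(-1)^{|T|}\,\bP(\sigma_i\supset\cG(\alpha,T)),
\]
where $T$ ranges over the sets that meet exactly the marked cycles. Define also
\[
t_0(\alpha,D)=(-1)^{|D|}\inj(\text{unmarked cycles of }\alpha,\ \lambda),
\]
and define $t_{m+1}$ in the same way with $\mu$.

\begin{lemma}\label{lem:Rr}
For $r\le n/2$ we have
\[
R_r=\frac1{r!}\sum\prod_{i=0}^{m+1}t_i(\alpha_i,D_i).
\]
The sum is over tuples of marked permutations of $[r]$ such that $\alpha_0\cdots\alpha_{m+1}=1$ and every orbit of $\langle\alpha_0,\dots,\alpha_{m+1}\rangle$ contains a marked cycle.
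\end{lemma}

\begin{proof}
In \eqref{eq:Phir} we may by symmetry take $A\subset[r]$. Put $V=[r]\setminus A$ and $x'=x+r$. Condition on the restrictions of all the permutations to $A$. Then $d_\nu\ch^\nu(\pi|_{A^c})$ has mean $\ch^\nu(\sigma|_{A^c})\ch^\nu(\phi|_{A^c})\prod_i\chi^\nu(\sigma_i|_{A^c})$. We express each factor through the action on $\nu^*$ of a central element of $\mathbb C\kS_V$.

By \eqref{eq:charpoly}, $\ch^\nu(\kappa)$ is $d_{\nu^*}/|V|!$ times the eigenvalue of $\sum_{\alpha,D}(-1)^{|D|}\inj(\text{unmarked cycles},\kappa)\,\alpha$.

Next consider the $\kS_{A^c}\times\kS_V$-module spanned by the injections $V\to A^c$, and the vector $\mathbf v=\bigotimes_{x\in V}(e_x-e_{x'})$ in it. This vector is antisymmetric under $|V|$ disjoint transpositions. By Young's rule it only has components with $|\nu^*|\ge|V|$. By Pieri's rule it therefore lies in the sum of the modules $\nu\otimes\nu^*$ with $\nu_1=n-r$. Consequently $\bE\,\sigma_i$ acts on $\mathbf v$ as the central element of $\mathbb C\kS_V$ with eigenvalues $\chi^\nu(\sigma_i|_{A^c})$. Reading the coordinate of $\bigotimes_xe_{x\alpha}$, we see that the coefficient of $\alpha$ in this element is the conditional expectation of
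\[
\prod_{x\in V}\big(\mathbf 1[x\sigma_i=x\alpha]-\mathbf 1[x'\sigma_i=x\alpha]\big).
\]

By Fourier inversion in $\kS_V$, the sum over $\nu$ is $1/|V|!$ times the coefficient of the identity in the product of these $m+2$ elements. Now remove the conditioning. By \eqref{eq:inj}, the factor $\binom n{|A|}(n)_{|A|}$ turns the probabilities of $\sigma|_A$ and $\phi|_A$ into numbers of embeddings, divided by $|A|!$. We obtain
\[
R_r=\frac1{r!}\sum_{\alpha_0\cdots\alpha_{m+1}=1}\ \sum_{(D_i)}\prod_it_i(\alpha_i,D_i)\sum_A(-1)^{\#A},
\]
where $A$ ranges over the unions of orbits with no marked cycle. The last sum vanishes unless there is no such orbit.
\end{proof}

Set $z=1/n$, and let $p_l$ be the proportion of points that lie in $l$-cycles of $\sigma_i$. We keep these proportions, as well as $\lambda$ and $\mu$, fixed. As the next proof shows, each $t_i$ is then a rational function of $z$, defined for every size of $V$.

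Define cumulants $k_i$ by
\[
t_i(\alpha,D)=\sum_{\cQ}\prod_{B\in\cQ}k_i(\alpha|_B,D|_B),
\]
where $\cQ$ ranges over the partitions of $V$ into unions of cycles. We call its blocks \emph{clusters}. For $i=0$ and $i=m+1$ the only nonzero cumulants are the following. A single marked cycle gives $-1$. A cluster of $j$ unmarked $l$-cycles gives $(-1)^{j-1}(j-1)!\,l^jm_l$, where $m_l$ is the multiplicity of $l$ in $\lambda$, respectively $\mu$.

For $1\le i\le m$, a cluster is \emph{trivial} if it consists of one unmarked fixed point, in which case $k_i=1-a_i$. Orders of magnitude for cumulants of this kind were found by F\'eray and Kammoun \cite{FK}. We need a bound that is uniform in the size.

\begin{lemma}\label{lem:cum}
Let $1\le i\le m$. For a nontrivial cluster with $v$ points and for $|z|\le1/(4v)$,
\[
|k_i(\alpha,D)|\le a_i\,C_1^v\,v^{\#\alpha-1}|z|^{v-1+|D|}.
\]
\end{lemma}

\begin{proof}
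The graph $\cG=\cG(\alpha,T)$ has $w=v+|T|$ vertices and $f=\#\alpha-|D|+|T|$ components, say of sizes $w_1,\dots,w_f$. Embed the components separately, and expand the condition that their images are pairwise disjoint by inclusion--exclusion. This writes $\inj(\cG,\theta^i)$ as a sum, over partitions of the components into groups, of a product of connected contributions.

All images in a group lie in one cycle. So a group contributes $z^{-1}\sum_lp_le_l$, with $e_l$ independent of $n$ and $p$. By Penrose's inequality \cite{Pen}, the signed count of connected spanning subgraphs of a graph is at most its number of spanning trees in modulus. Hence $|e_l|\le\sum_{\text{trees}}\prod_{\text{edges }jj'}w_jw_{j'}$.

Next order the vertices, and expand $1/(n)_w=z^w\prod_{j<w}(1-jz)^{-1}$ by letting each vertex choose a finite sequence of pointers to earlier vertices, each with weight $z$. Both expansions factorize over the parts of $V$ that are connected through cycles of $\alpha$, groups and pointers. Hence $k_i$ is the sum of the connected terms.

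In a connected term, $(f-\#\text{groups})+\#\text{pointers}\ge\#\alpha-1$. Its degree in $z$ is therefore
\[
w-\#\text{groups}+\#\text{pointers}\ge v-1+|D|.
\]
Now let $|z|=1/(4v)$, and allow complex $p$ with $\sum_l|p_l|\le3$. In a rooted forest each component is a root or chooses a parent. So the sum of the moduli of all terms is at most
\[
\sum_T(2|z|)^w\prod_{j=1}^f\big(3/|z|+w_jw\big)\le C_2^v\,v^{\#\alpha-v-|D|}.
\]
Together with the degree bound, this proves the lemma without the factor $a_i$.

Finally replace $p$ by $p^0+x(p-p^0)$, where $p^0=(1,0,0,\dots)$ and $|x|\le1/a_i$. The bound just proved holds on this disc. At $x=0$ the permutation is the identity, and all nontrivial cumulants vanish. Schwarz's lemma gives the factor $a_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:long}}

A \emph{configuration} on $[r]$ is a tuple as in Lemma~\ref{lem:Rr}, together with a partition $\cQ_i$ into clusters for each $i$. Its \emph{weight} is the product of the cumulants of all its clusters. It is \emph{connected} if $\bigvee_i\cQ_i$ has a single block. We define
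\begin{equation}\label{eq:Gr}
G_r(z)=\frac1{r!}\sum_{\text{connected configurations on }[r]}\text{weight}.
\end{equation}
A point is \emph{active} if it lies in a nontrivial cluster for some $1\le i\le m$. Let $p$ now denote the total number of unmarked clusters of $\alpha_0$ and $\alpha_{m+1}$.

The next lemma is the main estimate. To get a bound that depends on $\bar r$ only through $c\bar r$, we contract the inactive points and count lattice points, as in the ribbon graph argument of \cite{GJV}.

\begin{lemma}\label{lem:majorant}
There is an absolute $\delta\le1/10$ such that, for $\bar r\ge1$, $x>0$ and $|z|\le\delta/\bar r$,
\[
\sum_{r\le\bar r}\frac{e^{cr}}{r!}\sum x^p\,|\mathrm{weight}|\le2^{xN}e^{c\bar r/16}.
\]
The inner sum is over connected configurations with an active point. The bound also holds with each $|\mathrm{weight}|$ replaced by its supremum on the disc.
\end{lemma}

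\begin{proof}
Let $U$ be the set of active points and $u=|U|$. Let $I\ge u$ be the total size of the nontrivial clusters for $1\le i\le m$, and let $d=\sum_{i=1}^m|D_i|$. Since $1-a_i\le e^{-a_i}$, the trivial clusters and the factor $e^{cr}$ together contribute at most $e^I$.

\emph{Contraction.} The permutation $\pi=\alpha_1\cdots\alpha_m$ is supported in $U$. The cycles of $\alpha_0$ that meet $U$ are cut into $u$ segments, one starting at each point of $U$. These are also the segments of $\alpha_{m+1}^{-1}=\alpha_0\pi$. We record their lengths, and the first-return permutations $\bar\alpha_0,\bar\alpha_{m+1}$ on $U$, which satisfy $\bar\alpha_0\pi\bar\alpha_{m+1}=1$.

An orbit that misses $U$ consists of one cycle of $\alpha_0$ and the inverse cycle of $\alpha_{m+1}$. By connectedness exactly one of the two is unmarked, and it shares its cluster with a cycle that meets $U$.

Forget the labels outside $U$, so that $1/r!$ becomes $1/u!$. A cluster with $j'$ cycles of length $l$ meeting $U$, and $e$ other cycles, then has absolute weight $m_l\,l^{j'}(j'+e-1)!/e!$. Equivalently, we give it weight $m_l\,l^{j'}(j'-1)!$ and distribute $e$ as a sum of $j'$ nonnegative integers among its cycles that meet $U$. Thus each unmarked cycle $O$ of $\bar\alpha_0$ or $\bar\alpha_{m+1}$ has an original length $l_O$ and an integer $e_O\ge0$, with $\sum_O(e_O+1)l_O\le2\bar r$.

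\emph{Summing over lengths.} Fix the marked permutations on $U$, and let $j\le2u$ be the number of these cycles $O$. We use three bounds.
\begin{itemize}
\item Comparison with the volume of a simplex gives $\sum_{(e_O)}\prod_Ol_O\le(2\bar r)^j/j!$.
\item Prescribing the $l_O$ imposes $j-o_1$ independent linear conditions on the segment lengths. Here $o_1$ is the number of orbits of $\langle\bar\alpha_0,\bar\alpha_{m+1}\rangle$ that contain no marked cycle of these two permutations. Indeed, the conditions are rows of the incidence matrix of the bipartite graph whose vertices are the cycles and whose edges are the segments. With $h=\bar r/u\ge1$, there are at most $\binom{\bar r}{u-j+o_1}\le e^uh^{u-j+o_1}$ solutions.
\item The sum over the clusterings and the $l_O$ of $\prod xm_l(j'-1)!$ is at most $xN(xN+1)\cdots(xN+j-1)\le j!\,2^{xN+j}$.
\end{itemize}
Their product is at most $2^{xN}(16e)^uu^jh^{u+o_1}$.

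Let $X=[\bar\alpha_0][\alpha_1]\cdots[\alpha_m]$, a partitioned permutation of $U$, and let $o$ be its number of blocks. At least $o-d$ blocks contain a marked cycle of $\bar\alpha_0$ or $\bar\alpha_{m+1}$. Therefore
\[
j\le\#\bar\alpha_0+\ex(X)+d,\qquad o_1\le\ex([\alpha_1]\cdots[\alpha_m])+d\le I-u+d.
\]
For the bound on $o_1$, note that $\langle\bar\alpha_0,\pi\rangle$ has at most $o+\ex([\alpha_1]\cdots[\alpha_m])$ orbits. For the last inequality, note that a link raises $\ex$ by at most one, and only if its new point was already moved by an earlier $\alpha_i$.

The factors considered so far are thus bounded by
\[
2^{xN}C_3^Ih^I\bar r^{\,d}\,u^{\#\bar\alpha_0+\ex(X)}.
\]

\emph{Summing over permutations.} Multiply this bound by $(40e^4)^{I-u}\ge1$, and then drop the condition that all points of $U$ are active. The sum becomes invariant under conjugating each $(\alpha_i,D_i,\cQ_i)$ separately. By Lemma~\ref{lem:mart} with $n=J=u$ and $\eta=1$, the average of $u^{\ex(X)}$ over these conjugations is at most $(5e^4)^ue^{26I}$. By \eqref{eq:ewens}, $\frac1{u!}\sum_{\bar\alpha_0}u^{\#\bar\alpha_0}\le4^u$. So the terms with a given $u$ add up to at most
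\[
2^{xN}2^{-u}\prod_{i=1}^m\exp\Big(\sum_{v=1}^u\binom uv(C_4h)^v\sum_{(\alpha,D)}\bar r^{\,|D|}|k_i(\alpha,D)|\Big),
\]
where the last sum is over the nontrivial clusters on $[v]$. By Lemma~\ref{lem:cum} and \eqref{eq:ewens}, the $i$-th exponent is at most
\[
a_i\bar r\Big(C_5\delta+\sum_{v\ge2}C_5^v\delta^{v-1}\Big).
\]
This is at most $a_i\bar r/16$ for small $\delta$. Summing over $u\ge1$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
(a) The formula for $R_r$ follows from Lemma~\ref{lem:Rr} and the exponential formula. By Lemma~\ref{lem:cum}, a configuration with an active point has weight $0$ at $z=0$. The other weights do not depend on $z$.

A connected configuration without active points is of one of two kinds. It may be a single cyclic orbit with both cycles marked, and these contribute $\sum_l(qt)^l/l$. Otherwise it is a cluster of $e$ cyclic orbits with one mark each, and these contribute $-\sum_{l,e}m_l(qt)^{le}/e$, once for $\lambda$ and once for $\mu$. The total is $\ln\Pi(qt)$.

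(b) Consider a connected configuration with $o$ orbits, and let $i$ run from $0$ to $m+1$. The Riemann--Hurwitz formula, connectedness and the marking condition give respectively
\[
\sum_i(r-\#\alpha_i)\ge2r-2o,\qquad\sum_i(\#\alpha_i-\#\cQ_i)\ge o-1,\qquad\sum_i|D_i|\ge o.
\]
Hence $\sum_i(r-\#\cQ_i+|D_i|)\ge2r-1$. The indices $0$ and $m+1$ contribute exactly $2r-p$ to this sum. By Lemma~\ref{lem:cum}, the weight therefore vanishes to order at least $p-1$ at $z=0$.

Apply Lemma~\ref{lem:majorant} with $x=\min(1,b/(16N))$. For $\bar r-\ell_0<r\le\bar r$ we have $cr\ge b-1$. So, over these $r$ and the connected configurations with an active point,
\[
\sum_r\frac1{r!}\sum x^p\sup_{|z|\le\delta/\bar r}|\text{weight}|\le e^{1-7b/8}.
\]
Put $y=\bar r/(\delta n)=b/(\delta s)$. Since $b\ge1$, we have $1/x\le17N$ and $y/x\le\zeta_b$. Only configurations with $p\le j+1$ contribute to $G_{r,j}$, so Cauchy's inequality gives \eqref{eq:coef}.

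If $\bar r\le\delta n$, then $y\le x$. By Schwarz's lemma, the Taylor remainder of a weight at $z=1/n$ is at most its supremum times
\[
(E+2)\,y^{\max(E+1,\,p-1)}\le(E+2)\,x^{p-1}(y/x)^{E+1}.
\]
This gives \eqref{eq:rem}.
\end{proof}

\subsection{Proofs of the theorems and of Corollary~\ref{cor}}

\begin{proof}[Proof of Theorems~\ref{thm:double} and~\ref{thm:general}]
For transpositions $\Delta=1$, so it suffices to prove Theorem~\ref{thm:general}. Take $\delta$ from Proposition~\ref{prop:long}. Since $H\le N\ln n$, the hypothesis gives $s\ge2g\ge2CH$. For large $C$ we then have $s\ge16N/\delta$ and $\ell_0\le\delta n/2$. Let $r_0$ be the largest multiple of $\ell_0$ not exceeding $\delta n$, and let
\[
G(t)=\sum_{r=1}^{r_0}G_r(1/n)t^r.
\]
The values of $b$ in Proposition~\ref{prop:long} are the multiples of $c\ell_0\ge\max(1,c)$.

On the circle $|t|=e^{c/2}$, Proposition~\ref{prop:long}(a) and \eqref{eq:rem} with $E=0$ give
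\[
|G(t)|\le(N+1)\ln(1+2/c)+O(N^2/s)=O(H),
\]
because $q\le e^{-c}$ and $1/c\le n/N$. Hence $e^{G(1)}\ge e^{-O(H)}$, and the coefficient of $t^r$ in $e^{G(t)}$ is at most $e^{O(H)-cr/2}$ in modulus. For $r\le r_0$ this coefficient is $R_r$. So \eqref{eq:split} and Proposition~\ref{prop:short} yield
\[
|\rho-e^{G(1)}|\le e^{-\gamma_0s}+e^{O(H)-\delta s/4}.
\]
For large $C$ it follows that, with an absolute $\gamma_2>0$,
\begin{equation}\label{eq:logrho}
\ln\rho=G(1)+O(e^{-\gamma_2s}).
\end{equation}

Now use \eqref{eq:rem} for $\bar r\le r_0$, and \eqref{eq:coef} for $\bar r>r_0$, where $\zeta_b>1$. We get
\[
\Big|G(1)-\ln\Pi(q)-\sum_{j=1}^E\frac{\Gamma_j}{n^j}\Big|\le50(E+2)N\sum_be^{-7b/8}\zeta_b^{E+1}+(N+1)\sum_{r>r_0}q^r.
\]
We have $(b+16N)^{E+1}e^{-b/16}\le(16(N+E+1))^{E+1}$ and $b\ge c$. So the first term is at most $Ne^{-3c/4}(C_0(N+E)/g)^{E+1}$. The second is at most $e^{O(H)-\delta s/2}$. This proves \eqref{eq:err}, with a constant $C_0$ that does not change when $C$ is increased. Taking $C\ge100C_0$ gives the assertion for $E=\lceil\ln g\rceil$.
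\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) is the case $E=0$ of Theorem~\ref{thm:general}.

In (b) we have $c=2k/n\ge4g/n\to\infty$, so $\ell_0=1$. By \eqref{eq:logrho}, Proposition~\ref{prop:long}(a) and \eqref{eq:rem},
\[
\ln\rho=R_1+O(ne^{-3c/2})=R_1+o(1).
\]
If $\lambda$ and $\mu$ have $f$ and $f'$ parts equal to $1$, Lemma~\ref{lem:Rr} gives
\[
R_1=(f-1)(f'-1)\Big(1-\frac2{n-1}\Big)^k-ff'\Big(1-\frac2n\Big)^k.
\]
These are the two subleading terms known for fixed $n$ \cite{Li}. Their difference is $O(nce^{-c})$, which tends to $0$ when $c-\ln n-\ln\ln n\to\infty$. If $f=f'=n$ and $\frac{4g}n-\ln n-\ln\ln n\to t$, then $c=4g/n+4+o(1)$, and $R_1\sim-nce^{-c}\to-e^{-t-4}$.

It remains to treat the numbers $h_g^*$ of Remark~\ref{rem:convention}. Condition on the cycle type $\kappa$ of $\sigma\phi$. The ratio of $h^*_g(\mu,\lambda)$ to the right-hand side of \eqref{eq:LT} is then an average of the ratios $\rho$ for the pairs $(\kappa,(1^n))$, with the same $k$. These pairs have genus at least $g-n$, and the estimates above are uniform in $\kappa$.
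\end{proof}

\end{document}
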